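\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfT}{\mathbf T}
\newcommand{\bfS}{\mathbf S}
\newcommand{\bfH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fx}{\mathfrak x}
\DeclareMathOperator{\val}{val}
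\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Short proofs of effective results]{Short proofs of effective results on representations of reductive groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Aizenbud, Gourevitch, Kazhdan and Sayag on representations of a reductive group over a non-Archimedean local field of any characteristic. These are linear bounds for the support of cuspidal matrix coefficients, for the generation of vectors of a given depth, for the point from which matrix coefficients satisfy a recurrence, and for the smoothness of characters. We derive the first three from one vanishing lemma, and the fourth from a computation in a finite abelian group. The slopes of our bounds do not depend on the representation.
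\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we reprove all the main theorems of \cite{AGKS}, in full generality and by shorter arguments. No result of that paper is used.

\subsection{Classical results and their effective versions}
The theorems quantify four familiar facts about smooth complex representations of a reductive group over a non-Archimedean local field.
\begin{enumerate}
\item Cuspidal matrix coefficients vanish outside a set that is compact modulo the center.
\item Every vector of an irreducible representation is a combination of translates of one fixed vector.
\item Along a dominant ray, a matrix coefficient eventually obeys a linear recurrence.
\item Characters are locally constant at regular semi-simple elements.
\end{enumerate}
The effective versions say that the size of the set in (1), the size of the translations in (2) and the starting point in (3) grow at most linearly with the depth of the vectors. In (4), the depth of a neighborhood of constancy grows at most linearly with the size and the singularity of the element.

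\subsection{Notation}\label{ssec:not}
Let $F$ be a non-Archimedean local field of any characteristic, with ring of integers $\cO$, uniformizer $\varpi$ and valuation $\val$. Let $\bfG$ be a connected reductive $F$-group, let $G=\bfG(F)$, and let $\cZ(G)$ be the center of $G$. We fix the following data.
\begin{itemize}
\item A maximal split torus $\bfA$ with centralizer $\bfT$, and opposite minimal parabolic subgroups $\bfB,\bfB^-$ containing $\bfT$. We write $\Lambda$ for the cocharacter lattice of $\bfA$, $\Lambda^+$ for its $\bfB$-dominant part, and $\varpi^\lambda:=\lambda(\varpi)$.
\item A special vertex $\fx$ in the apartment of $\bfA$ in the extended building. Its stabilizer is $G_0$. For $n\geq1$, $G_{-n}:=G_{\fx,n}$ is the Moy--Prasad group of \cite[Definition 13.2.1]{KP}, and $e_n$ is its probability Haar measure.
\item A norm $\|\cdot\|$ on $\Lambda\otimes\R$.
\end{itemize}
Let $\tau:T\to\Lambda\otimes\R$ be the continuous homomorphism with $\tau(\varpi^\lambda)=\lambda$, and let $T^+$ be the preimage of the dominant cone. Using the Cartan decomposition, put\footnote{The function $ov_G$ of \cite{AGKS} is obtained from the norm $\max(\|\xi^{ab}\|_\infty,\mathfrak N\sum_\beta|\beta(\xi)|)$. Here $\xi\mapsto\xi^{ab}$ is induced by $\bfG\to\bfG/[\bfG,\bfG]$, $\mathfrak N$ is a fixed positive integer, and $\beta$ runs over the non-divisible positive roots. This is a norm because the common kernel of the roots is spanned by central cocharacters, and $\xi\mapsto\xi^{ab}$ is injective on their span.}
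$$
ov_G(g):=\lceil\|\tau(t)\|\rceil\quad (g\in G_0tG_0,\ t\in T^+),\qquad G_n:=\{g: ov_G(g)\leq n\}\quad(n\geq1).
$$
Let $\fD$ be the Weyl discriminant, let $G^{rss}=\{x\in G:\fD(x)\neq0\}$, and put
$$ov_{G^{rss}}(x):=\max\bigl(ov_G(x),\val\fD(x)\bigr).$$

For a representation $\pi$ we write $\tilde\pi$ for its contragredient, $m_{v,w}(g)=\langle gv,w\rangle$ for its matrix coefficients, and $\chi_\pi$ for its character. A cocharacter $\lambda\in\Lambda$ defines a parabolic subgroup $P_\lambda=M_\lambda U_\lambda$, where $\varpi^\lambda$ is central in $M_\lambda$ and contracts $U_\lambda$. For $\pi$ of finite length, let
$$\cP_{\pi,\lambda}(X)=\sum_i a_iX^i$$
be the monic minimal polynomial of $\varpi^\lambda$ on the unnormalized Jacquet module $\pi_{U_\lambda}$. It equals $1$ if this module is zero.

\subsection{Main results}
In the statements below, $c$ is a positive integer that depends only on the data of \S\ref{ssec:not}.

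\begin{introtheorem}[\S\ref{ssec:supp}]\label{thm:A}
For every cuspidal representation $\pi$ of finite length there is $C\in\Z_{>0}$ such that, whenever
\begin{itemize}
\item $n\geq1$,
\item $v\in\pi^{G_{-n}}$ and $w\in\tilde\pi^{G_{-n}}$,
\end{itemize}
the function $m_{v,w}$ is supported in $\cZ(G)G_{cn+C}$.
\end{introtheorem}

\begin{introtheorem}[\S\ref{sec:gen}]\label{thm:B}
For every irreducible representation $\pi$ there are $v\in\pi$ and $C\in\Z_{>0}$ such that, whenever
\begin{itemize}
\item $n\geq1$,
\item $w\in\pi^{G_{-n}}$,
\end{itemize}
we have $w=hv$ for some bi-$G_{-n}$-invariant measure $h$ supported in $G_{cn+C}$.
\end{introtheorem}

\begin{introtheorem}[\S\ref{ssec:rec}]\label{thm:C}
For every $\pi$ of finite length and every $\lambda\in\Lambda^+$ there is $C\in\Z_{>0}$ such that, whenever
\begin{itemize}
\item $n\geq1$ and $k\geq cn+C$,
\item $v\in\pi^{G_{-n}}$ and $w\in\tilde\pi^{G_{-n}}$,
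\end{itemize}
the coefficients $a_i$ of $\cP_{\pi,\lambda}$ satisfy
$$\sum_i a_i\,m_{v,w}(\varpi^{(k+i)\lambda})=0.$$
\end{introtheorem}

\begin{introtheorem}[\S\ref{sec:char}]\label{thm:D}
Let $\pi$ be a representation of finite length, and choose $r\geq1$ such that $\pi^{G_{-r}}$ generates $\pi$. Whenever
\begin{itemize}
\item $x\in G^{rss}$,
\item $N\geq c\,(ov_{G^{rss}}(x)+1)+r$,
\end{itemize}
the character $\chi_\pi$ is constant on $xG_{-N}$, with value $\tr\bigl(\pi(x)\pi(e_N)\bigr)$.
\end{introtheorem}

Since $cn+C\leq(c+C)n$, the first three statements contain Theorems A--C of \cite{AGKS}, with the same polynomial in Theorem \ref{thm:C}. Theorem D of \cite{AGKS} follows from the fourth, with the constant $c+r$. The statements above are slightly stronger, because $\pi$ affects only the additive constants.

\subsection{Related results}
The closest work is \cite{AGKS}. There Theorem \ref{thm:B} is proved first for cuspidal representations and is then carried through parabolic induction, with estimates on filtrations of root subgroups. Theorem \ref{thm:D} is proved there by combining Harish-Chandra's argument \cite{HC} with an effective theorem on push-forwards of measures under submersions. We need none of these steps.

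Support bounds that are also uniform in $\pi$ were obtained by Finis, Lapid and M\"uller \cite{FLM} for compactly induced representations, and by Lapid \cite{Lap} for general linear groups. In characteristic zero, Glazer, Lapid, Mao and Shusterman \cite{GLMS} recently proved such a bound for all $\bfG$, and deduced a uniform linear threshold for the asymptotics of matrix coefficients. Their proof uses Howe's finiteness conjecture and motivic integration. In characteristic zero their results are stronger than Theorems \ref{thm:A} and \ref{thm:C}. We do not obtain this uniformity.

Explicit neighborhoods on which a character is constant were found by Korman \cite{Kor} and by Adler and Korman \cite{AK} under tameness hypotheses. Meyer and Solleveld \cite{MS} found such neighborhoods in any characteristic, using resolutions on the building. These neighborhoods are described through the maximal torus containing $x$.

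\subsection{Ideas of the proofs}
In \cite{AGKS} the recurrence is deduced from generation. Our main observation is that generation itself follows from a recurrence. For vectors $w$ in a \emph{fixed} finite-dimensional space, it is immediate that $k\mapsto e_n\varpi^{\nu+k\lambda}w$ satisfies the recurrence $\cP_{\pi,\lambda}$ from $k=n+O(1)$ on, uniformly in $\nu\in\Lambda^+$. Applying this to each generator $\lambda$ of the monoid $\Lambda^+$ lowers all exponents to $n+O(1)$. With the Cartan decomposition, this proves Theorem \ref{thm:B}.

The vanishing lemma behind this step is the classical argument for the compact support of cuspidal coefficients, see \cite[VI.2.1]{Ren}. Reducing to generators of $\Lambda^+$ goes back to Bernstein's proof of uniform admissibility \cite{Ber}.

We then follow the strategy of \cite{AGKS} and pass from generation to the next statement, which is Theorem E there. For us this passage is a single commutator identity.

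\begin{introtheorem}[\S\ref{ssec:jac}]\label{thm:E}
For every $\pi$ of finite length and every $\lambda\in\Lambda^+$ there is $C\in\Z_{>0}$ such that, for $n\geq1$ and $v\in\pi^{G_{-n}}$, the vector $\cP_{\pi,\lambda}(\varpi^\lambda)v$ is a sum of vectors $uy-y$ with $y\in\pi$ and $u\in U_\lambda\cap G_{cn+C}$.
\end{introtheorem}

A second use of the vanishing lemma gives Theorem \ref{thm:C}. Theorem \ref{thm:A} comes from the case $\cP_{\pi,\lambda}=1$.

For Theorem \ref{thm:D} we use Howe's method of partial traces \cite{How}, which is also the method of \cite{Kor,AK}. A character of a deep congruence subgroup contributes to the trace of $x$ only if it is intertwined by $x$ and occurs in $\pi$. We play these two conditions against each other directly, using the identity
$$(\Ad(x^{-1})-1)\Lie\bfG+\Lie\bfB^-=\Lie\bfG .$$
This is the infinitesimal form of Harish-Chandra's submersion principle \cite{HC}, established in all characteristics by Prasad (see \cite[\S13]{AK}). We include a proof. The identity is automatically effective because the regular semi-simple locus is affine. Hence no invariant form, exponential map or tameness assumption is needed.

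\subsection{Structure of the paper}
In \S\ref{sec:prelim} we list the standard results that we use and express the data in terms of matrices. In \S\ref{sec:gen} we prove Theorem \ref{thm:B}. In \S\ref{sec:coef} we deduce Theorems \ref{thm:E}, \ref{thm:C} and \ref{thm:A}. In \S\ref{sec:char}, which depends only on \S\ref{sec:prelim}, we prove Theorem \ref{thm:D}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
\begin{enumerate}
\item Algebraic groups are written in bold face, and their groups of $F$-points in ordinary type.
\item Representations are smooth and complex. Group elements and measures also denote the operators by which they act.
\item The letters $c$ and $C$ denote positive integers that may change from one occurrence to the next. The constant $c$ depends only on the group data. The constant $C$ may also depend on $\pi$, on $\lambda$ and on a chosen finite-dimensional subspace of $\pi$, but never on $n$.
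\end{enumerate}

\subsection{Standard results}
Besides the basic theory of algebraic groups, we use the following facts.
\begin{enumerate}
\item[(S1)] We have $G=G_0T^+G_0=BG_0$, the quotient $T/A$ is compact, and each $G_{-n}$ is normal in $G_0$. See \cite[Chapter V]{Ren} and \cite[\S13.2]{KP}.
\item[(S2)] A representation of finite length is admissible and finitely generated, and its Jacquet modules have finite length. See \cite[Chapter VI]{Ren}. By Schur's lemma, $\cP_{\pi,\lambda}$ therefore exists, and its degree is at most the length of $\pi_{U_\lambda}$.
\item[(S3)] The parahoric group scheme $\cG$ at $\fx$ is a smooth affine $\cO$-model of $\bfG$ that contains the split $\cO$-torus with generic fiber $\bfA$, and
$$G_{-n}=\ker\bigl(\cG(\cO)\to\cG(\cO/\varpi^n)\bigr)\qquad(n\geq1).$$
See \cite[\S5.1]{BT} and \cite[Theorem 8.5.2, Propositions 8.5.16 and 9.8.3]{KP}. Like any flat affine $\cO$-group scheme of finite type, $\cG$ has a closed embedding into some $\GL_d$ over $\cO$ \cite[1.4.5]{BT}.
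\end{enumerate}

\subsection{Basic facts on the data}
Fix an embedding as in (S3), and choose a basis of $\cO^d$ consisting of weight vectors for the split torus. Then $G\subset\GL_d(F)$, and $\bfA$ acts diagonally, by characters $\epsilon_1,\dots,\epsilon_d$. For a matrix $X$, let $\val X$ be the least valuation of its entries. By (S3),
\begin{equation}\label{eq:cong}
G_{-n}=\{g\in G:\val(g-1)\geq n\}\qquad(n\geq1).
\end{equation}
Put $\ell(g):=\max(-\val g,-\val g^{-1})$. This function is non-negative, symmetric, subadditive, and bounded on compact sets. Conjugation by $g^{\pm1}$ lowers $\val$ by at most $2\ell(g)$. Hence, in any representation,
\begin{equation}\label{eq:depth}
g\,\pi^{G_{-n}}\subset\pi^{G_{-n-2\ell(g)}}.
\end{equation}

\begin{lemma}\label{lem:cartan}
$ $
\begin{enumerate}
\item There is a compact set $\Omega\subset G$ with $G=G_0\,\varpi^{\Lambda^+}\Omega$.
\item We have $\ell\leq c\,(ov_G+1)$ and $ov_G\leq c\,(\ell+1)$.
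\end{enumerate}
\end{lemma}

\begin{proof}
By (S1), $T=\varpi^\Lambda\Omega_0$ for a compact set $\Omega_0\subset T$. Let $g\in G_0tG_0$ with $t\in T^+\cap\varpi^\lambda\Omega_0$. Then $\lambda-\tau(t)$ lies in a fixed bounded set. So $\lambda+\lambda_0\in\Lambda^+$ for a fixed, sufficiently dominant $\lambda_0$, and (1) holds with $\Omega:=\varpi^{-\lambda_0}\Omega_0G_0$.

The differences $ov_G(g)-\|\lambda\|$ and $\ell(g)-\ell(\varpi^\lambda)$ are bounded as well. Now $\ell(\varpi^\lambda)=\max_i|\langle\epsilon_i,\lambda\rangle|$ is a norm in $\lambda$, since the $\epsilon_i$ generate the character group of $\bfA$. Any two norms on $\Lambda\otimes\R$ are equivalent, which gives (2).
\end{proof}

We fix $\Omega$ as in the lemma. We also fix a finite set $\{\lambda_j\}_{j\in J}$ of generators of the monoid $\Lambda^+$, which exists by Gordan's lemma.

\begin{lemma}\label{lem:contract}
Let $\lambda,\nu\in\Lambda^+$ and $n\geq1$.
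\begin{enumerate}
\item If $p\in P_\lambda$, then $\ell(\varpi^\lambda p\varpi^{-\lambda})\leq\ell(p)$.
\item If $b\in B^-\cap G_{-n}$, then $\varpi^{-\nu}b\varpi^{\nu}\in G_{-n}$.
\item If $u\in U_\lambda$ and $k\geq n+\ell(u)$, then $\varpi^{\nu+k\lambda}u\varpi^{-\nu-k\lambda}\in G_{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu\in\Lambda$, conjugation by $\varpi^\mu$ multiplies the $(i,j)$ entry of a matrix by $\varpi^{\langle\epsilon_i-\epsilon_j,\mu\rangle}$. Recall that $g\in P_\mu$ if and only if $\lim_{t\to0}\mu(t)g\mu(t)^{-1}$ exists, and that $g\in U_\mu$ if and only if this limit is $1$. So the exponent is $\geq0$ at every non-zero entry of $g-1$ if $g\in P_\mu$, and is $\geq1$ if $g\in U_\mu$.

This gives (1). It gives (2) by \eqref{eq:cong}, because $B^-\subset P_{-\nu}$. For (3), note that $u\in U_\lambda\subset B\subset P_\nu$. Hence the conjugation raises $\val(u-1)\geq-\ell(u)$ by at least $k$.
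\end{proof}

\section{Effective generation -- the proof of Theorem \ref{thm:B}}\label{sec:gen}

In this section and the next, $\pi$ has finite length.

\begin{notation}
For $\lambda\in\Lambda^+$ and $m\geq0$ put
$$\pi(\lambda,m):=\Span\{uy-y:\ y\in\pi,\ u\in U_\lambda,\ \ell(u)\leq m\}.$$
\end{notation}

The increasing union of these spaces is the kernel of $\pi\to\pi_{U_\lambda}$. So, for every finite-dimensional $W\subset\pi$, there is $m$ with
\begin{equation}\label{eq:fixed}
\cP_{\pi,\lambda}(\varpi^\lambda)W\subset\pi(\lambda,m).
\end{equation}

\begin{lemma}[Vanishing lemma]\label{lem:van}
If $\lambda,\nu\in\Lambda^+$ and $k\geq n+m$, then $e_n\varpi^{\nu+k\lambda}$ annihilates $\pi(\lambda,m)$.
\end{lemma}

\begin{proof}
Put $a=\varpi^{\nu+k\lambda}$. Then $e_na(uy-y)=e_n(aua^{-1}-1)ay$. This is zero because $aua^{-1}\in G_{-n}$ by Lemma \ref{lem:contract}(3).
\end{proof}

\begin{prop}\label{prop:gen}
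Let $W$ be a finite-dimensional subspace that generates $\pi$. Then, for every $n\geq1$, the space $\pi^{G_{-n}}$ is spanned by the vectors $e_ngw$ with $w\in W$ and $\ell(g)\leq cn+C$.
\end{prop}

\begin{proof}
The space $W':=\Span(\Omega W)$ is finite-dimensional, since $\Omega$ is compact. Put $E_\mu:=e_n\varpi^\mu W'$. By Lemma \ref{lem:cartan}(1), and because $e_n$ commutes with $G_0$,
\begin{equation}\label{eq:span}
\pi^{G_{-n}}=e_n\pi=\sum_{\mu\in\Lambda^+}\Span(G_0E_\mu).
\end{equation}
Let $d_j:=\deg\cP_{\pi,\lambda_j}$. Choose $m\geq\max_jd_j$ such that \eqref{eq:fixed} holds for $W'$ and for every $\lambda_j$. This $m$ is independent of $n$.

Write $\mu=\sum_jk_j\lambda_j$ with $k_j\in\Z_{\geq0}$, and suppose that $k_j\geq n+2m$ for some $j$. Then $k_j-d_j\geq n+m$, so Lemma \ref{lem:van} gives
$$e_n\,\varpi^{\mu-d_j\lambda_j}\,\cP_{\pi,\lambda_j}(\varpi^{\lambda_j})\,W'=0 .$$
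The polynomial is monic, and therefore
$$E_\mu\subset\sum_{i=1}^{d_j}E_{\mu-i\lambda_j}.$$
By induction on $\sum_jk_j$, we may thus restrict the sum in \eqref{eq:span} to those $\mu=\sum_jk_j\lambda_j$ with $0\leq k_j<n+2m$ for all $j$. For such $\mu$, every $g\in G_0\varpi^\mu\Omega$ satisfies
\[
\ell(g)\leq(n+2m)\sum_j\ell(\varpi^{\lambda_j})+c\leq cn+C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $n_0\geq1$ be minimal with $\pi^{G_{-n_0}}\neq0$, and choose $v\neq0$ in this space. For $n<n_0$ take $h=0$. For $n\geq n_0$ we have $e_nv=v$. Proposition \ref{prop:gen}, with $W=\C v$, then gives $w=hv$, where $h$ is a linear combination of measures $e_n*\delta_g*e_n$ with $\ell(g)\leq cn+C$. Such a measure is supported in $G_0gG_0$, and Lemma \ref{lem:cartan}(2) completes the proof.
\end{proof}

\section{Matrix coefficients -- the proofs of Theorems \ref{thm:A}, \ref{thm:C} and \ref{thm:E}}\label{sec:coef}

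\subsection{Proof of Theorem \ref{thm:E}}\label{ssec:jac}
By Lemma \ref{lem:cartan}(2), the theorem is equivalent to the following statement.

\begin{prop}\label{prop:jac}
For $\lambda\in\Lambda^+$ and every $n\geq1$ we have
$$\cP_{\pi,\lambda}(\varpi^\lambda)\,\pi^{G_{-n}}\subset\pi(\lambda,cn+C).$$
\end{prop}

\begin{proof}
Put $z=\varpi^\lambda$ and $\cP=\cP_{\pi,\lambda}$. Choose a finite-dimensional $G_0$-stable subspace $W$ that generates $\pi$, and choose $m$ as in \eqref{eq:fixed}. A vector $e_ngw$ is a finite average of vectors $g'w$ with $g'\in G_0g$, and $G=P_\lambda G_0$. So, by Proposition \ref{prop:gen}, $\pi^{G_{-n}}$ lies in the span of the vectors $pw$ with $w\in W$, $p\in P_\lambda$ and $\ell(p)\leq cn+C$.

For such $p$ put $u_i:=z^ipz^{-i}p^{-1}$. Then $u_i\in U_\lambda$, because $z$ is central in $P_\lambda/U_\lambda$. Also $\ell(u_i)\leq2\ell(p)$, by Lemma \ref{lem:contract}(1). Since $z^ip=u_ipz^i$, we have
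$$\cP(z)\,pw=p\,\cP(z)w+\sum_ia_i(u_i-1)\,pz^iw .$$
The sum over $i$ lies in $\pi(\lambda,2\ell(p))$. The first term lies in $p\,\pi(\lambda,m)$, which is contained in $\pi(\lambda,m+2\ell(p))$ because $p(uy-y)=(pup^{-1}-1)py$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}\label{ssec:rec}
Since $w$ is fixed by $G_{-n}$,
$$\sum_ia_i\,m_{v,w}(\varpi^{(k+i)\lambda})=\bigl\langle e_n\varpi^{k\lambda}\,\cP_{\pi,\lambda}(\varpi^\lambda)v,\ w\bigr\rangle .$$
By Proposition \ref{prop:jac} and Lemma \ref{lem:van}, this vanishes for $k\geq n+(cn+C)$.\qed

\subsection{Proof of Theorem \ref{thm:A}}\label{ssec:supp}
Write $g=\kappa\varpi^\mu\omega$ with $\kappa\in G_0$, $\omega\in\Omega$ and $\mu=\sum_jk_j\lambda_j$, where $k_j\in\Z_{\geq0}$. Suppose that
$$m_{v,w}(g)=\langle\kappa\,e_n\varpi^\mu\omega v,\,w\rangle\neq0 .$$
By \eqref{eq:depth}, $\omega v$ is fixed by $G_{-n-c}$. If $\lambda_j$ is not central, then $P_{\lambda_j}\neq G$, so $\cP_{\pi,\lambda_j}=1$ by cuspidality. Proposition \ref{prop:jac} then gives $\omega v\in\pi(\lambda_j,cn+C)$, and Lemma \ref{lem:van} forces $k_j<n+(cn+C)$.

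For the remaining $j$ we have $\varpi^{\lambda_j}\in\cZ(G)$. Hence $g\in\cZ(G)g'$ with $\ell(g')\leq cn+C$, and Lemma \ref{lem:cartan}(2) completes the proof.\qed

\section{Effective smoothness of characters -- the proof of Theorem \ref{thm:D}}\label{sec:char}

We show that $\tr(\pi(x)e_j)$ stops changing once $j$ exceeds a linear bound. We regard the Lie algebras $\fg$ of $G$ and $\fb^-$ of $B^-$ as subspaces of $\Mat_d(F)$.

\begin{lemma}\label{lem:est}
There is $c_1\in\Z_{>0}$ such that, for every $x\in G^{rss}$, the integer
$$s=s(x):=c_1\,(ov_{G^{rss}}(x)+1)$$
is at least $2\ell(x)$ and has the following properties.
\begin{enumerate}
\item Let $\bfH$ be $\bfG$ or $\bfB^-$, with Lie algebra $\fh$, and let $m\geq s$. Then the sets
$$\{h-1:h\in H\cap G_{-m}\}\qquad\text{and}\qquad\{X\in\fh:\val X\geq m\}$$
have the same image modulo $\varpi^{2m-s}\Mat_d(\cO)$.
\item Every $Z\in\fg$ can be written as $Z=x^{-1}Xx-X+Y$ with $X\in\fg$, $Y\in\fb^-$ and $\val X,\val Y\geq\val Z-s$.
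\item The coset $xG_{-s}$ lies in $G^{rss}$, and $ov_{G^{rss}}$ is constant on it.
\end{enumerate}
\end{lemma}

\begin{proof}
We check that each assertion holds for all large $c_1$. By Lemma \ref{lem:cartan}(2) we have $\ell(x)\leq c\,(ov_{G^{rss}}(x)+1)$, which settles the inequality $s\geq2\ell(x)$.

(1) The group $\bfH$ is smooth. By the implicit function theorem, a neighborhood of $1$ in $H$ consists of the matrices $1+X+\rho(X)$, where $X$ runs over a neighborhood of $0$ in $\fh$, and $\rho$ is analytic and vanishes to second order at $0$. For small $X$ we have $\val\rho(X)\geq2\val X-c>\val X$. The assertion follows from \eqref{eq:cong}.

(2) Consider the linear map
$$\phi_x:\fg\oplus\fb^-\to\fg,\qquad(X,Y)\mapsto x^{-1}Xx-X+Y.$$
We first show that it is onto for every regular semi-simple $x\in\bfG(\bar F)$, working over $\bar F$. Let $\bfS$ be the maximal torus containing $x$. No root of $\bfS$ is trivial on $x$, so the image of $\phi_x$ contains all root spaces of $\bfS$. Let $\bfB_1\supset\bfS$ be a Borel subgroup, with unipotent radical $\mathbf N$. By the Bruhat decomposition, $\bfB_1\cap\bfB^-$ contains a maximal torus $\bfS'$ of $\bfG$. So the image also contains $\Lie\bfS'+\Lie\mathbf N=\Lie\bfB_1\supset\Lie\bfS$, and $\phi_x$ is onto.

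The maps $\phi_x$ form a homomorphism of finite free modules over the ring $F[\bfG][\fD^{-1}]$. It is surjective modulo every maximal ideal, so it is surjective and has a right inverse. The matrix entries of this right inverse are fixed polynomials in the entries of $x^{\pm1}$ and in $\fD(x)^{-1}$. Their valuations at $x\in G^{rss}$ are therefore at least $-c\,(ov_{G^{rss}}(x)+1)$.

(3) The function $\fD$ is a polynomial in the entries of $x^{\pm1}$. Hence, for $u\in G_{-s}$,
$$\val\bigl(\fD(xu)-\fD(x)\bigr)\geq s-c\,(\ell(x)+1)>\val\fD(x)$$
when $c_1$ is large. So $\val\fD(xu)=\val\fD(x)$. Also $ov_G(xu)=ov_G(x)$.
\end{proof}

\begin{lemma}\label{lem:psi}
Let $x\in G^{rss}$, $s=s(x)$, $j>4s$ and $m=j-s$. Then the finite group $Q:=G_{-m}/G_{-j-1}$ is abelian. Let $\psi$ be a character of $Q$ such that
\begin{enumerate}
\item[(a)] $\psi(x^{-1}hx)=\psi(h)$ whenever $h$ and $x^{-1}hx$ lie in $G_{-m}$,
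\item[(b)] $\psi$ is trivial on $B^-\cap G_{-m}$.
\end{enumerate}
Then $\psi$ is trivial on $G_{-j}$.
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $\varpi^{j+1}\Mat_d(\cO)$. Since $2m\geq j+1$, the map $g\mapsto g-1$ embeds $Q$ into the additive group $\Mat_d(\cO/\varpi^{j+1})$. In particular, $Q$ is abelian.

Let $g\in G_{-j}$. By Lemma \ref{lem:est}(1), $g\equiv1+Z$ with $Z\in\fg$ and $\val Z\geq j$. Take $X,Y$ as in Lemma \ref{lem:est}(2), so that $\val X,\val Y\geq m$. By Lemma \ref{lem:est}(1) again, there are $h\in G_{-m}$ and $b\in B^-\cap G_{-m}$ with
$$\val(h-1-X),\ \val(b-1-Y)\ \geq\ 2m-s\ \geq\ j+1+s .$$
Conjugation by $x^{-1}$ lowers $\val$ by at most $2\ell(x)\leq s$. Hence
$$h\equiv1+X,\qquad b\equiv1+Y,\qquad x^{-1}hx\equiv1+x^{-1}Xx=1+Z+X-Y .$$
It follows that $x^{-1}hx\in G_{-m}$, and that $g=(x^{-1}hx)\,h^{-1}\,b$ in $Q$. By (a) and (b), $\psi(g)=1$.
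\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By \eqref{eq:depth}, $\Omega\,\pi^{G_{-r}}\subset\pi^{G_{-r'}}$ with $r'=r+c$. It is enough to prove the assertion for every $N\geq r'+4s(x)$.

\smallskip
\emph{Step 1. The space $\pi$ is spanned by vectors, each of which is fixed by a $G_0$-conjugate of $B^-\cap G_{-r'}$.}

By Lemma \ref{lem:cartan}(1), $\pi$ is spanned by the vectors $\kappa\varpi^\nu w$ with $\kappa\in G_0$, $\nu\in\Lambda^+$ and $w\in\pi^{G_{-r'}}$. By Lemma \ref{lem:contract}(2), such a vector is fixed by $\kappa(B^-\cap G_{-r'})\kappa^{-1}$.

\smallskip
\emph{Step 2. For $j\geq N$ we have $\tr(\pi(x)e_{j+1})=\tr(\pi(x)e_j)$.}

Let $m$ and $Q$ be as in Lemma \ref{lem:psi}, and note that $m\geq r'$. For a character $\psi$ of $Q$, let $e_\psi$ be the projector of $\pi$ onto its $(G_{-m},\psi)$-isotypic subspace. It has finite rank, and $he_\psi=e_\psi h=\psi(h)e_\psi$ for $h\in G_{-m}$. The operator $e_{j+1}-e_j$ is the sum of the $e_\psi$ over those $\psi$ that are non-trivial on $G_{-j}$. So it suffices to show that $\psi$ is trivial on $G_{-j}$ whenever the operator $L:=e_\psi\pi(x)e_\psi$ is non-zero.

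Assume that $L\neq0$. If $h$ and $x^{-1}hx$ lie in $G_{-m}$, then
$$\psi(h)L=e_\psi\pi(hx)e_\psi=\psi(x^{-1}hx)L,$$
so $\psi$ satisfies (a). Since $e_\psi\neq0$, it is non-zero on one of the vectors of Step 1. Therefore $\psi$ is trivial on $\kappa(B^-\cap G_{-m})\kappa^{-1}$ for some $\kappa\in G_0$. Thus the character $h\mapsto\psi(\kappa h\kappa^{-1})$ satisfies (a) and (b) for the element $\kappa^{-1}x\kappa$, and $s(\kappa^{-1}x\kappa)=s(x)$. By Lemma \ref{lem:psi} this character is trivial on $G_{-j}$. Hence so is $\psi$.

\smallskip
\emph{Step 3. Completion of the proof.}

Let $y\in xG_{-N}$ and $j\geq N$. By Lemma \ref{lem:est}(3) we have $y\in G^{rss}$ and $s(y)=s(x)$. So Step 2 applies to $y$ and gives
$$\chi_\pi(\delta_y*e_j)=\tr(\pi(y)e_j)=\tr(\pi(y)e_N)=\tr(\pi(x)e_N).$$
The probability measures $\delta_y*e_j$ span the space of locally constant measures on $xG_{-N}$. Hence $\chi_\pi$ is represented on this coset by the constant $\tr(\pi(x)e_N)$.
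\end{proof}

\end{document}
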